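\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\sfrac}[2]{{\textstyle\frac{#1}{#2}}}
\newcommand\di{\partial}
\def\vx{{\vec x}}
\def\vy{{\vec y}}
\def\vk{{\vec k}}
\def\vq{{\vec q}}
\def\vp{{\vec p}}
\def\vb{{\vec b}}
\def\vQ{{\vec Q}}
\def\D{{\mathsf D}}
\def\K{{\vec{\mathsf K}}}

\begin{document}

\title{Consistency relations for cosmological perturbations at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the squeezed limits of connected and one-particle-irreducible correlators of the curvature perturbation to all loop orders, through first order in the soft momenta. The familiar dilation and special conformal relations, derived as exact statements by Goldberger, Hui and Nicolis, hold at strictly zero momentum. At small nonzero momentum they are corrected by loops of modes at least as long as the soft one, and for a scale-invariant spectrum this correction does not decay as the configuration is squeezed. Assuming the zero-momentum identities and a regularity bound on Wilsonian vertices, we prove that the whole correction is one universal function of the dilation generator, common to both relations. For connected correlators the proof covers any number of soft legs. When the soft modes are scale invariant and gravitons decouple, we obtain this function in closed form from the cumulants of the coarse-grained field. We check the result against an in-in calculation that can be summed to all orders.
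\end{abstract}

\maketitle

\section{Introduction}

In single-field cosmology, a long-wavelength curvature perturbation $\zeta$ acts on shorter modes as a change of coordinates. This fixes the correlator of one soft mode $\vq$ with $n$ hard modes $\vk_a$ \cite{Maldacena,CZ,CNS}:
\be \label{tree}
G^{(n+1)}(\vq,\vk_1,\dots) = P(q)\big(\D+\sfrac12\vq\cdot\K\big)G^{(n)}(\vk_1,\dots) \; ,
\ee
up to terms of order $q^2/k^2$. Here $G^{(n)}$ is the connected correlator without its delta function, and $P=G^{(2)}$. On each side $\vk_n$ is eliminated by momentum conservation, and the generators are
\begin{align}
\D &= -3(n-1)-\sum_{a<n}\vk_a\cdot\nabla_a \; , \nonumber\\
\K &= \sum_{a<n}\big[\vk_a\nabla_a^2-2(\vk_a\cdot\nabla_a)\nabla_a-6\nabla_a\big] \; . \label{DK}
\end{align}

Goldberger, Hui and Nicolis (GHN) \cite{GHN} derived the one-particle-irreducible (1PI) form of Eq.~\eqref{tree} from the residual diffeomorphisms of the equal-time probability distribution, as a statement valid to all orders in perturbation theory. The relations were later extended to tensors and to higher powers of $q$ \cite{HHK,BK,Pimentel}, and ref.~\cite{BK} stressed that an analyticity assumption is needed. At tree level, two soft legs were treated in \cite{JKS,MZ}, and any number of them, at leading order in the soft momenta, in \cite{Ullah}.

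Less is known about loops. Composite operators $\zeta^m$ enter the Ward identity and the operator product expansion, where they have been treated as subleading \cite{ABG}. Leading infrared logarithms have been resummed by averaging over a Gaussian background \cite{GS,GHT}. Tanaka and Urakawa \cite{TU} postulate that the state of the hard modes factorizes over patches. At leading order in gradients they obtain a generalized soft theorem, which reduces to the usual one under further conditions. Fumagalli and Inomata \cite{FI} show that the ultraviolet end of the one-loop bispectrum respects the consistency relation if the cutoff follows the local geometry. There remains the region where loop momenta are of order $q$ or smaller, so that the soft mode is not a background for them. With $P\sim 1/q^3$, this region is not suppressed by any power of $q/k$.

In this paper we compute its effect to all orders. We find that Eq.~\eqref{tree} is replaced by
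\be \label{main1}
G^{(n+1)} = P(q)\big(\D+\sfrac12\vq\cdot\K\big)\,Z(q;\D)\,G^{(n)} \; ,
\ee
with an error of order $q^2/k^2$ times logarithms. All correlators here are the fully loop-corrected ones. The function $Z=1+z_1(q)\D+\cdots$ is the same for every hard correlator. If the theory is scale invariant around the soft momentum, then
\be \label{closed}
\D\, Z(\D)=\frac{\gamma'(s)}{\gamma''(0)} \; , \qquad s-\gamma(s)=\D \; ,
\ee
where $\gamma(s)$ generates the cumulants per $e$-fold of the coarse-grained $\zeta$. In particular $Z\neq1$ even when the soft modes are Gaussian.

Several ingredients are borrowed. The proof adapts the flow-equation treatment of composite operators and massless fields \cite{Polchinski,KK}. The coefficients of $\gamma(s)$ were introduced in stochastic inflation by Cohen, Green and Premkumar \cite{CGP}, and they govern the renormalization of $e^{s\zeta}$ \cite{GG}. For Gaussian modes the second equation in \eqref{closed} is the KPZ relation of Liouville theory \cite{KPZ}, whose connection to inflation is developed by Cotler, Ivo and Maldacena \cite{CIM}. To our knowledge, Eq.~\eqref{main1}, its multi-soft and 1PI forms, and the expression \eqref{closed} for the soft factor are new.

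Sec.~\ref{formalism} states the assumptions and derives the relations. Sec.~\ref{examples} gives two independent checks and a case where the assumptions fail, and sec.~\ref{conclusions} discusses the scope of the results. The estimates are proved in the appendices.

\section{Formalism and Results}\label{formalism}

Like GHN, we work with the three-dimensional probability distribution of $\zeta$ at a fixed time,
\be \label{weight}
|\Psi[\zeta]|^2\propto \exp\Big[-\frac1\hbar\Big(\frac12\int_\vp\frac{|\zeta_\vp|^2}{C(p)}+V[\zeta]\Big)\Big] \; .
\ee
Our conventions are $\zeta_\vp=\int d^3x\,e^{-i\vp\cdot\vx}\zeta(\vx)$ and $\int_\vp=\int d^3p/(2\pi)^3$. The tree-level spectrum is $C$, while $V$ contains interactions, wavefunction loops and counterterms. The distribution is homogeneous and isotropic, with $\langle\zeta\rangle=0$. All statements hold order by order in the loop-counting parameter $\hbar$, which we display only when needed. Until sec.~\ref{sec:tensors} we take gravitons to be decoupled.

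To distinguish zero momentum from small momentum we need an infrared regulator. Let $C_\Lambda(p)=C(p)\,\theta(p/\Lambda)$, where $\theta$ is smooth, vanishes below $1$ and equals one above $2$. Let $d\mu_\Lambda$ be the Gaussian measure with covariance $\hbar C_\Lambda$. For a functional $A[\zeta]$, define
\begin{align}
e^{-V_\Lambda[\phi]/\hbar}&=\int d\mu_\Lambda(\chi)\,e^{-V[\phi+\chi]/\hbar} \; , \label{wilson}\\
A_\Lambda[\phi]&=e^{V_\Lambda[\phi]/\hbar}\int d\mu_\Lambda(\chi)\,e^{-V[\phi+\chi]/\hbar}A[\phi+\chi] \; . \nonumber
\end{align}
Thus $A_\Lambda[\phi]$ is the average of $A$ over the modes above $\Lambda$, in the background $\phi$.

We call $A$ a {\em probe of scale $k$} if it is a polynomial in the $\zeta_\vp$ whose kernels are smooth, vary on the scale $k$, and are supported at momenta of order $k$ or less. Its {\em response} is
\be
\langle A\rangle_{\lambda,\vb}\equiv\lim_{\Lambda\to0}A_\Lambda[\lambda+\vb\cdot\vx] \; ,
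\ee
kept to all orders in $\lambda$ and to first order in $\vb$. In the response, the external momenta are set to zero {\em before} the regulator is removed. In a squeezed correlator the regulator is removed first.

We write $X\lesssim Y$ if $|X|/Y$ is bounded by a polynomial in the logarithms of the ratios of scales present. The polynomial may depend on the loop order and on the number of legs. We make two assumptions.

\vspace{.15cm}\noindent
{\em (S) Symmetry.} A constant-plus-gradient background is a change of coordinates:
\begin{align}
\langle A\rangle_{\lambda,\vb}&=\big\langle A[\zeta(\vx\,')+\lambda+\vb\cdot\vx]\big\rangle \; , \label{S}\\
\vx\,'&=e^\lambda(\vx+\vec\xi\,) \; , \qquad \vec\xi=(\vb\cdot\vx)\,\vx-\sfrac12x^2\,\vb \; . \nonumber
\end{align}
This is the content of the GHN identities at strictly zero momentum, in the background form of their Appendix A. It presupposes an ultraviolet regulator that respects the symmetry, as discussed in \cite{FI}.

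\vspace{.15cm}\noindent
{\em (R) Regularity.} Let $\dot C=-\Lambda\di_\Lambda C_\Lambda$, and let $V^{(n)}_{\Lambda,\ell}$ be the $n$-leg, $\ell$-loop vertex of $V_\Lambda$. For $0<\Lambda\le k$, for momenta $|\vp_a|\le M\Lambda$ with any fixed $M$, and for $j\le2$ momentum derivatives,
\be \label{R}
\di^jV^{(n)}_{\Lambda,\ell}\lesssim\frac{\Lambda^{-j}}{C(\Lambda)} \; , \qquad \di^jC_\Lambda,\ \di^j\dot C\lesssim\Lambda^{-j}C(\Lambda) \; .
\ee
In addition, for some length $L$ and some $\alpha>0$,
\be \label{IR}
\Lambda^3C(\Lambda)\lesssim\min\big(1,(\Lambda L)^\alpha\big) \; .
\ee

Eq.~\eqref{R} says that once the modes below $\Lambda$ are removed, the interactions have natural size and no infrared singularity is left. This is how the single-field hypothesis enters. We do not assume that the unregulated vertices are differentiable, and sec.~\ref{sec:free} shows that they need not be. For spectra that are scale invariant above $1/L$, Appendix \ref{app:R} derives Eq.~\eqref{R} at all $\Lambda$ from conditions at the single scale $\Lambda=k$ and on the two-point function.

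Eq.~\eqref{IR} makes the variance of $\zeta$ infrared finite. One may think of $L$ as the longest wavelength that inflation produced. Our errors depend on $L$ only through logarithms, so the physical regime $1/L\ll q\ll k$ is covered.

\subsection{Factorization}\label{sec:fact}

Let $X=\zeta_{\vq_1}\cdots\zeta_{\vq_r}$ and $\vQ=\sum_a\vq_a$. We take every nonempty partial sum of the $\vq_a$ to be of order $q\ll k$. By $\langle XA\rangle_c$ we mean the joint cumulant of the $r$ soft fields and of $A$, with $A$ counted as one variable.

Introduce the coarse-grained field and its powers,
\be
\zeta_R(\vx)=\int_\vp w(pR)\,\zeta_\vp\,e^{i\vp\cdot\vx} \; , \qquad U_m=\zeta_R^{\,m} \; .
\ee
The window $w$ is smooth, has compact support, and equals one below $1$. For now $R=1/k$, and fields with no argument are at $\vx=0$.

Appendix \ref{app:ope} proves the following consequence of (R). Every probe of scale $k$, normalized to be of order one, has a decomposition
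\be \label{ope}
A=\sum_mc_mU_m+\sum_m\vec c_m\cdot\nabla U_m+E \; ,
\ee
whose remainder satisfies
\be \label{rem}
\langle E\rangle_{\lambda,\vb}=0 \; , \qquad \langle XE\rangle_c\lesssim\frac{q^2}{k^2}\prod_aC(q_a) \; .
\ee
Only finitely many $m$ contribute to a given correlator at a given loop order. Below, ${\cal O}(q^2)$ denotes an error of the size in Eq.~\eqref{rem}.

We can now eliminate the unknown coefficients. By homogeneity and isotropy, $\langle U_m(\vx)\rangle_{\lambda,\vb}=u_m(\lambda+\vb\cdot\vx)$ to first order in $\vb$, where $u_m(\lambda)=\lambda^m+{\cal O}(\hbar)$. Also $\langle XU_m(\vx)\rangle_c\propto e^{-i\vQ\cdot\vx}$. Therefore
\begin{align}
\langle A\rangle_{\lambda,\vb}&=\sum_m\big[c_mu_m(\lambda)+\vb\cdot\vec c_m\,u_m'(\lambda)\big] \; , \nonumber\\
\langle XA\rangle_c&=\sum_{m\ge1}(c_m-i\vQ\cdot\vec c_m)\langle XU_m\rangle_c+{\cal O}(q^2) \; . \label{two}
\end{align}
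The $u_m'$ with $m\ge1$ form a basis of power series in $\lambda$. So there is a unique series $F_r(\vq_1,\dots,\vq_r;\di_\lambda)$ such that
\be \label{Fdef}
F_r(\di_\lambda)\,u_m'(\lambda)\big|_{\lambda=0}=\langle XU_m\rangle_c \qquad (m\ge1) \; .
\ee
Comparing the two lines of Eq.~\eqref{two} gives
\be \label{master}
\langle XA\rangle_c=F_r(\di_\lambda)\big(\di_\lambda-i\vQ\cdot\nabla_\vb\big)\langle A\rangle_{\lambda,\vb}\Big|_{\lambda=\vb=0}+{\cal O}(q^2) \; .
\ee
The function $F_r$ does not depend on $A$. It multiplies both terms because every operator with one gradient, $\zeta_R^m\nabla\zeta_R$, is a total derivative.

\subsection{Dilations and special conformal transformations}\label{sec:sym}

So far we have used (S) only for the existence of the responses. We now apply it to the probe
\be
A=\int_{\vk_1\dots\vk_n}h(\vk_1,\dots,\vk_{n-1})\,\tilde w(\vk_n)\,\zeta_{\vk_1}\cdots\zeta_{\vk_n} \; .
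\ee
The weight $h$ is supported where all nonempty partial sums of $\vk_1,\dots,\vk_{n-1}$ are of order $k$. The factor $\tilde w$ vanishes near the origin and equals one in a neighborhood of the values taken by $-\sum_{a<n}\vk_a$.

With these supports, disconnected terms drop out, as do the inhomogeneous terms in Eq.~\eqref{S}. Hence $\langle XA\rangle_c=\int h\,G^{(r+n)}$, and the last field is effectively at $\vx_n=0$, a fixed point of the transformation. On the other $n-1$ points, $\vx\to e^\lambda\vx$ acts in Fourier space as $e^{\lambda\D}$. Substituting $\vx\to i\nabla_\vk$ and $\nabla_\vx\to i\vk$ gives
\be
\vec\xi\cdot\nabla_\vx\to-i(4+\vk\cdot\nabla)\,\vb\cdot\nabla+i\big(\vb\cdot\nabla+\sfrac12\vb\cdot\vk\,\nabla^2\big) \; ,
\ee
which sums over the points to $\frac i2\vb\cdot\K$. It follows that
\be
\langle A\rangle_{\lambda,\vb}=\int h\,\big(1+\sfrac i2\vb\cdot\K\big)e^{\lambda\D}G^{(n)} \; .
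\ee
Inserting this in Eq.~\eqref{master}, we obtain our main result:
\be \label{main}
G^{(r+n)}=\big(\D+\sfrac12\vQ\cdot\K\big)\,F_r(\vq_1,\dots,\vq_r;\D)\,G^{(n)}+{\cal O}(q^2) \; .
\ee
It holds for all $r\ge1$ and $n\ge2$, at every loop order. The error bound applies after averaging over a smooth bin $h$ of hard momenta. The order of the factors matters, since $\D$ and $\K$ do not commute. Writing $F_1=P(q)Z$ gives Eq.~\eqref{main1}.

To compute $F_r$, define $K(s,R)=\ln\langle e^{s\zeta_R}\rangle$. By (S), $u_m(\lambda)=\langle(\lambda+\zeta_{e^\lambda R})^m\rangle$, so Eq.~\eqref{Fdef} becomes
\be \label{Fgen}
F_r(\di_\lambda)\,\di_\lambda\,e^{s\lambda+K(s,e^\lambda R)}\Big|_{\lambda=0}=\langle X\,e^{s\zeta_R}\rangle_c \; .
\ee
Since $K={\cal O}(\hbar)$, this is solved by iteration, and at each loop order $F_r$ is a polynomial in $\D$.

One may use any $R$ with $q\ll1/R\le k$ in Eq.~\eqref{Fgen}, at the cost of an error $\lesssim q^2R^2$. Indeed, by Eq.~\eqref{crude} the original $U_m$ are admissible probes at the lower scale $1/R$. Eq.~\eqref{master} at that scale then says that the new $F_r$ solves the original equations \eqref{Fdef} to this accuracy.

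At tree level Eq.~\eqref{Fgen} gives
\be
\D F_r=\sum_\pi\D^{|\pi|}\prod_{B\in\pi}G^{(|B|+1)}\Big(\vq_{a\in B},-\sum_{a\in B}\vq_a\Big) \; ,
\ee
where $\pi$ runs over partitions of the soft legs into blocks $B$. This reproduces Eq.~\eqref{tree} and the known tree-level multi-soft structure \cite{JKS,MZ,Ullah}.

Now take $r=1$. The $m=1$ case of Eq.~\eqref{Fdef}, with $u_1=\lambda$, shows that $Z(q;0)=1$ to all orders. For $m=2$ and $m=3$ we have, through one loop,
\be
u_2=\lambda^2+\langle\zeta^2_{e^\lambda R}\rangle \; , \qquad u_3=\lambda^3+3\lambda\langle\zeta^2_{e^\lambda R}\rangle \; .
\ee
Since $\langle\zeta_\vq U_3\rangle=3P(q)\langle\zeta_R^2\rangle$ at this order, $Z$ has no one-loop term in $\D^2$, and higher $m$ give no higher powers. The $m=2$ equation reads $2z_1+R\di_R\langle\zeta_R^2\rangle=\langle\zeta_\vq\zeta_R^2\rangle/P(q)$. Integrating by parts, we find the one-loop coefficient
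\begin{align}
z_1(q)=\frac12\int_\vp w^2(pR)\bigg[&\frac{G^{(3)}(\vq,\vp-\frac12\vq,-\vp-\frac12\vq)}{P(q)} \nonumber\\
&-\D P(p)\bigg] \; . \label{z1}
\end{align}
The bracket is the amount by which the tree-level bispectrum departs from Eq.~\eqref{tree}. It is suppressed by $q^2/p^2$ for $p\gg q$. The correction therefore comes from loop momenta of order $q$ and below.

\subsection{Scale-invariant soft modes}\label{sec:si}

Suppose that the theory is scale invariant in a wide range of momenta above $1/L$. The hard momenta may lie above this range. Precisely, suppose that for $q$ and $1/R$ in the range, and up to powers of the ratios to its ends, the quantity
\be \label{gamma}
-R\di_RK(s,R)\equiv\gamma(s)=\sum_{m\ge2}\frac{\gamma_m}{m!}s^m
\ee
is independent of $R$, and the ratio
\be
\varphi\equiv\frac{\langle\zeta_\vq\,e^{s\zeta_R}\rangle}{P(q)\,\langle e^{s\zeta_R}\rangle}
\ee
depends on $q$ and $R$ only through $qR$. Then $\gamma_m$ is the growth of $\langle\zeta_R^m\rangle_c$ per $e$-fold, and $\gamma_2=q^3P(q)/2\pi^2$.

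The exponential in Eq.~\eqref{Fgen} is now $e^{K}e^{(s-\gamma)\lambda}$, an eigenfunction of $\di_\lambda$. Hence, for $qR\ll1$,
\be \label{eigen}
\varphi=\big(s-\gamma(s)\big)\,Z\big(q;s-\gamma(s)\big) \; ,
\ee
up to terms $\lesssim q^2R^2$. To find the left side, use
\be
\di_sK=\frac{\langle\zeta_R\,e^{s\zeta_R}\rangle}{\langle e^{s\zeta_R}\rangle}=\int_\vq w(qR)\,P(q)\,\varphi \; ,
\ee
and apply $-R\di_R$. By Eq.~\eqref{eigen}, the integrand is independent of $R$ for $qR\ll1$, even when $q$ lies below the scale-invariant range. So only $q\sim1/R$ contributes. There $R\di_R=q\di_q$ on $w\varphi$, and
\be \label{sumrule}
\gamma'(s)=-\gamma_2\int d\ln q\;q\di_q(w\varphi)=\gamma_2\,\varphi\big|_{qR\to0} \; .
\ee
Eqs.~\eqref{eigen} and \eqref{sumrule} give the closed form \eqref{closed}. Note that $L$ has dropped out, together with all details of the spectrum near $1/L$.

Since $\gamma_m={\cal O}(\hbar^{m-1})$, the expansion through two loops is
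\be \label{expand}
Z=1+\Big(\frac{\gamma_2}{2}+\frac{\gamma_3}{2\gamma_2}\Big)\D+\Big(\frac{\gamma_2^2}{2}+\frac{2\gamma_3}{3}+\frac{\gamma_4}{6\gamma_2}\Big)\D^2+\cdots
\ee
The one-loop term agrees with Eq.~\eqref{z1}. The bispectrum there gives $\gamma_3/2\gamma_2$. The term $-\D P$ is a total derivative, and gives $\gamma_2/2$ because $p^3P/2\pi^2$ rises from zero to $\gamma_2$.

We can also say exactly when the uncorrected relations survive. If the hard correlator is itself scale invariant, $\D G^{(n)}=0$, they hold to all orders because $Z(0)=1$. They hold for arbitrary scale dependence of the hard correlator if and only if $\gamma'=\gamma_2(s-\gamma)$, that is,
\be
\gamma_m=(-1)^m\gamma_2^{\,m-1}\qquad\text{for all }m\ge2 \; .
\ee
Gaussian modes do not satisfy this condition.

\subsection{1PI form}\label{sec:1pi}

Let $W[J]$ generate the $G^{(n)}$, and let $\Gamma[\bar\zeta]=W-\int J\bar\zeta$ as in GHN, so that $\Gamma^{(2)}=-1/P$. Differentiate $\bar\zeta=\delta W/\delta J$, evaluated at $J=-\delta\Gamma/\delta\bar\zeta$, with respect to $n\ge2$ hard modes of $\bar\zeta$. The left side vanishes. The chain rule turns the right side into a sum over partitions $\pi$ of the hard legs, whose one-block term is $-P(q)\Gamma^{(n+1)}$. Using Eq.~\eqref{main1} in the other terms, we get
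\begin{align}
&\Gamma^{(n+1)}(\vq,\vk_1,\dots,\vk_n)= \nonumber\\
&\quad\sum_{|\pi|\ge2}\Big[\big(\D+\sfrac12\vq\cdot\K\big)Z(q;\D)\,G^{(|\pi|)}\Big](\vk_B) \nonumber\\
&\qquad\times\prod_{B\in\pi}\Big[-\Gamma^{(|B|+1)}(\vk_{a\in B},-\vk_B)\Big]+{\cal O}(q^2) \; , \label{1pi}
\end{align}
where $\vk_B=\sum_{a\in B}\vk_a$. The hard functions on the right have at most $n$ legs.

For $Z=1$ the sum is the Legendre transform of an infinitesimal symmetry, and it reduces to the linear relation of GHN. For $Z\ne1$ it is nonlinear in $\Gamma$. For example, at one loop and at leading order in $q$,
\be
\Gamma^{(3)}=\tilde\D\,\Gamma^{(2)}+z_1\bigg[\tilde\D^2\,\Gamma^{(2)}-2\frac{(\tilde\D\,\Gamma^{(2)})^2}{\Gamma^{(2)}}\bigg] \; ,
\ee
with $\tilde\D=3-k\di_k$. The first term is the GHN result.

\subsection{Gravitons and other light fields}\label{sec:tensors}

The induction of Appendix \ref{app:ope} does not depend on the number of fields. Let $\phi^I$ collect $\zeta$, the tensor modes and any other light fields. Regulate all of them, and include any gauge-fixing determinant in $V$. Suppose that Eqs.~\eqref{R} and \eqref{IR} hold for all components, with a common function $C(\Lambda)$ and for $j\le1$.

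Running the induction one order lower, with the monomials in $\phi^I_R$ in place of the $U_m$, gives
\be \label{multi}
\langle\phi^{I_1}_{\vq_1}\cdots\phi^{I_r}_{\vq_r}A\rangle_c={\cal F}^{I_1\dots I_r}\Big(\vq_a;\frac{\di}{\di\lambda^J}\Big)\langle A\rangle_\lambda\Big|_{\lambda=0} \; ,
\ee
with a relative error $\lesssim q/k$. Here $\lambda^J$ are constant backgrounds. The function ${\cal F}$ is independent of $A$, and is fixed by setting $A=\exp(s_J\phi^J_R)$.

A constant tensor mode is an anisotropic rescaling followed by a gauge-restoring diffeomorphism \cite{HHK}, so symmetry again determines its response. For other light fields the response is model dependent. We have not found an analog of Eq.~\eqref{closed} that includes gravitons.

\section{Examples}\label{examples}

\subsection{Inflation with a feature}

Consider an inflaton rolling at constant speed in de Sitter space, in the limit where gravity decouples. Set $H=1$ and take the inflaton to be proportional to $t+\pi$. Then $\pi$ is a free massless field, $\zeta=-\pi$ at late times, and $\gamma(s)=\frac12\gamma_2s^2$.

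Add a small potential $u(t+\pi)$ of compact support, which the inflaton crosses as the hard modes leave the horizon. We compute directly in the in-in formalism, to first order in $u$ and to all orders in $\gamma_2$. There is a single vertex. Its self-contractions replace $u(v)$ by
\be
\bar u(t,v)=e^{\frac12\sigma^2(t)\di_v^2}\,u(v) \; , \qquad \sigma^2=\langle\pi^2\rangle=\gamma_2t+{\rm const} \; ,
\ee
where the constant depends on the cutoffs. The correction to the connected correlator is
\be \label{inin}
\delta G^{(n)}=2\,{\rm Im}\int dt\,d^3y\;e^{3t}f(t)\prod_{a=1}^ng(\vx_a-\vy,t) \; .
\ee
Here $f(t)=(-\di_v)^n\bar u|_{v=t}$. The Fourier transform of $g$ is $P(k)(1-ik\eta)e^{ik\eta}$, with $\eta=-e^{-t}$.

An extra soft leg attaches to the same vertex. Writing $s=-\di_v$, its effect is
\be \label{leg}
f\to P(q)\big(1-i\vq\cdot\vy+{\cal O}(q^2)\big)\,sf \; .
\ee

Next we act on Eq.~\eqref{inin} with the symmetry generators. The displacement $\delta\vx=\lambda\vx+\vec\xi$ extends to a de Sitter isometry with $\delta t=-(\lambda+\vb\cdot\vy)$. The measure is invariant under it, and so is $g$, up to terms supported at zero momentum. The displacement is therefore equivalent to
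\be \label{gen}
f\to(\lambda+\vb\cdot\vy)\Big(-\frac{df}{dt}\Big)=(\lambda+\vb\cdot\vy)\big(s-\sfrac12\gamma_2s^2\big)f \; .
\ee
The $s^2$ term comes from the time dependence of $\sigma^2$.

The operator $\D+\frac12\vq\cdot\K$ corresponds to $\lambda=1$, $\vb=-i\vq$. Comparing Eqs.~\eqref{leg} and \eqref{gen}, we recover Eq.~\eqref{main1} for every $n$, at both orders in $q$, with $\D=s-\frac12\gamma_2s^2$ and
\be \label{gauss}
Z=\frac s\D=\frac{2}{1+\sqrt{1-2\gamma_2\D}} \; .
\ee
This is Eq.~\eqref{closed} for Gaussian modes, obtained without using (S) or (R). For a Fourier component $u\propto e^{i\omega v}$, the squeezed bispectrum is the prediction of Eq.~\eqref{tree} divided by $1+\frac i2\gamma_2\omega$. The standard relation thus fails at one loop in a single-field attractor model with a Bunch-Davies state.

Interactions of the soft modes contribute at the same order. Take the $\dot\pi^3$ bispectrum \cite{CHKS},
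\be
G^{(3)}=\frac{c\,(2\pi^2\gamma_2)^2}{k_1k_2k_3\,(k_1+k_2+k_3)^3} \; .
\ee
Eq.~\eqref{sumrule} gives $\gamma_3/\gamma_2=\int_\vp G^{(3)}/P(q)$. The measure is $p_1p_2\,dp_1dp_2/4\pi^2q$ over triangles with sides $q,p_1,p_2$, and $\int dp_1dp_2\,(q+p_1+p_2)^{-3}=1/8q$. Hence $z_1=\frac12\gamma_2(1+c/16)$.

\subsection{A distribution with a $1/k^2$ spectrum}\label{sec:free}

Our second check has the same spectral slope as the flat-space ghost condensate studied by GHN. Take
\be \label{EH}
|\Psi|^2\propto\exp\Big[-\frac1{2g}\int d^3x\,\big(\nabla e^{\zeta/2}\big)^2\Big] \; .
\ee
The exponent is proportional to the integrated curvature of the spatial metric, so it has the required symmetry. We use dimensional regularization, in which $\chi=e^{\zeta/2}-1$ is a free field with spectrum $g/p^2$. Then $\zeta=2\chi-\chi^2+\cdots$, and at tree level
\be
P=\frac{4g}{p^2} \; , \qquad G^{(3)}=-\sfrac12(P_1P_2+P_2P_3+P_3P_1) \; .
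\ee
In Eq.~\eqref{z1}, the terms containing one loop propagator cancel after a shift of $\vp$. With $\int_\vp p^{-2}|\vp+\vq|^{-2}=1/8q$, the remaining term gives
\be \label{z1free}
z_1=-\frac{g\,|\vq\,|}{8} \; .
\ee

We can verify this by Wick contraction. Let $a(v)$ be the mean of a scalar probe in the background $v=e^{\lambda/2}$. For contractions with distant fields, the probe acts as $a'\chi+\frac12a''\chi^2+\cdots$. At $v=1$ we have $a'=2\D a$ and $a''=(4\D^2-2\D)a$, so
\begin{align}
\langle\zeta_\vq A\rangle&=\frac{2g}{q^2}a'-\frac{g^2}{8q}a'' \nonumber\\
&=\frac{4g}{q^2}\Big[\Big(1+\frac{gq}{16}\Big)\D-\frac{gq}{8}\D^2\Big]a \; .
\end{align}
The one-loop spectrum is $P(q)=(4g/q^2)(1+gq/16)$. Dividing by it reproduces Eq.~\eqref{z1free}.

Here $Z\to1$ as $q\to0$, and the dilation relation of GHN holds as a limit. However, $\Gamma^{(3)}$ contains the term $-g|\vq\,|/8P(k)$. The gradient at $\vq=0$ that appears in their special conformal relation therefore does not exist at one loop. Eq.~\eqref{1pi} remains valid and predicts this term.

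\subsection{Non-example: a hidden light field}

Suppose a light scalar $\sigma$ modulates the local amplitude of $\zeta$, and is integrated out in defining Eq.~\eqref{weight}. The distribution is still diffeomorphism invariant. But $V^{(4)}_\Lambda$ now contains an exchange term proportional to $P_\sigma(|\vp_1+\vp_2|)$, which the regulator does not touch and which violates Eq.~\eqref{R}. The same exchange contributes a term proportional to $P_\sigma(Q)P(k)$ to the double-soft limit, even when $\D P(k)=0$. So Eq.~\eqref{main} fails, and symmetry alone cannot replace (R). One must keep $\sigma$ as a variable and use Eq.~\eqref{multi}.

\section{Discussion and outlook}\label{conclusions}

The identities of GHN describe the response to a mode longer than every other mode in the theory. A physical soft mode rescales only the fluctuations shorter than itself, and it interacts with those of comparable wavelength. We have shown that these two effects are captured by one function of the dilation generator, to all loop orders and through first order in the soft momenta. The situation resembles that of the soft gluon current, which is also universal but loop corrected \cite{CG}. The next order in $q$ involves the response to spatial curvature, which is model dependent.

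For the observed amplitude $\gamma_2\simeq2\times10^{-9}$ the correction is very small, and it does not weaken observational tests of single-field inflation. Nor does it signal a locally measurable coupling between long and short modes. If the response of a probe is independent of $\lambda$ and $\vb$, Eq.~\eqref{master} shows that its soft correlators are ${\cal O}(q^2)$ at every loop order, in line with \cite{TU11,PSZ,TU}. The correction does matter when the consistency relations are used to check loop calculations, or as exact inputs to all-orders arguments.

Our results have three limitations. They are perturbative, and we make no claim about convergence. They rest on (S) and (R); Appendix \ref{app:R} reduces (R) to simpler conditions for a class of spectra, but we have not derived it at all loops from a four-dimensional action. Finally, with gravitons we have established only the leading-order factorization \eqref{multi}. In ordinary slow-roll models, soft graviton loops are as important as soft scalar loops \cite{GHT}. An explicit soft factor for those models requires a tensor version of Eq.~\eqref{closed}, which we leave open.

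\appendix

\section{Bound on the remainder}\label{app:ope}

We prove Eqs.~\eqref{ope} and \eqref{rem} by an induction of the type used in \cite{Polchinski,KK}. Expand
\be
A_\Lambda[\phi]=\sum_{n,\ell}\frac{\hbar^\ell}{n!}\int_{\vp_1\dots\vp_n}A^{(n)}_\ell(\vp_1,\dots,\vp_n)\,\phi_{\vp_1}\cdots\phi_{\vp_n} \; .
\ee
The momenta are unconstrained, because the probe is localized. The response consists of the values and first derivatives of these vertices at zero momentum, as $\Lambda\to0$. Completing the square in Eq.~\eqref{wilson} gives the correlators,
\be \label{corr}
\langle XA\rangle_c=\prod_a\hbar C(q_a)\;\lim_{\Lambda\to0}A^{(r)}(-\vq_1,\dots,-\vq_r) \; .
\ee

The same manipulation shows that $A_\Lambda[\phi]$ is obtained by acting with $A[\delta/\delta J]$, at $J=0$, on
\be
\exp\Big[J\phi+\sfrac\hbar2JC_\Lambda J-\sfrac1\hbar\big(V_\Lambda[\phi+\hbar C_\Lambda J]-V_\Lambda[\phi]\big)\Big] \; .
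\ee
At $\Lambda=k$, the vertices of a probe are therefore integrals of its smooth kernel against products of $C_k$ and vertices of $V_k$. By Eq.~\eqref{R}, we may normalize the probe so that
\be \label{init}
\di^jA^{(n)}_\ell\big|_{\Lambda=k}\lesssim k^{-j} \qquad (j\le2,\ |\vp_a|\le Mk) \; .
\ee
This is the only property of $A$ used below.

\subsection{The flow}

Both $e^{-V_\Lambda/\hbar}$ and $e^{-V_\Lambda/\hbar}A_\Lambda$ obey the heat equation with kernel $\hbar\dot C$. Hence
\begin{align}
&-\Lambda\di_\Lambda A^{(n)}_\ell=\frac12\int_\vp\dot C(p)\,A^{(n+2)}_{\ell-1}(\dots,\vp,-\vp) \label{flow}\\
&\quad-\sum_{S,\ell'}V^{(|S|+1)}_{\Lambda,\ell'}(\vp_{a\in S},-\vp_S)\,\dot C(p_S)\,A^{(n-|S|+1)}_{\ell-\ell'}(\vp_S,\vp_{a\notin S}) \; , \nonumber
\end{align}
where $S$ runs over nonempty subsets of the legs and $\vp_S=\sum_{a\in S}\vp_a$. We call the two terms the loop term and the tree term. We use three facts about them.

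(i) Order the pairs $(n,\ell)$ by $n+2\ell$, and then by $\ell$. Since $V^{(2)}_{\Lambda,0}=0$, the right side of Eq.~\eqref{flow} involves only earlier vertices of $A$.

(ii) $\dot C$ is supported on $\Lambda\le p\le2\Lambda$. So the tree term vanishes in a neighborhood of zero momentum. Also, for $M\ge2$, if all $|\vp_a|\le M\Lambda$ then the same is true of every momentum on the right.

(iii) By (R), $\dot CV\lesssim1$ and $\int_\vp\dot C\lesssim\min(1,(\Lambda L)^\alpha)$. Each derivative of $\dot CV$ costs a factor $1/\Lambda$.

Integrating Eq.~\eqref{flow} down from $k$, induction gives the crude bound
\be \label{crude}
\di^jA^{(n)}_\ell\lesssim\Lambda^{-j} \qquad (j\le2,\ |\vp_a|\le M\Lambda) \; .
\ee
Thus Eq.~\eqref{init} also holds with $k$ replaced by any lower scale. By (ii) and (iii), the undifferentiated zero-momentum vertices converge as $\Lambda\to0$.

\subsection{Choice of coefficients}

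First note that $U_m$ contributes to the vertex $(n,\ell)$ only if $m\le n+2\ell$. To see this, group its $m$ fields into connected clusters. A cluster of $i\ge2$ fields costs at least $\hbar^{i-1}$, and $i\le2(i-1)$. A cluster of one field must carry an external leg, because $C_\Lambda(0)=0$.

It follows that adding $\hbar^\ell(c\,U_n+\vec c\cdot\nabla U_n)$ to a probe changes no vertex earlier than $(n,\ell)$. It changes that vertex by
\be \label{shift}
n!\,\Big(c+i\vec c\cdot\sum_a\vp_a\Big)\prod_aw(p_aR) \; ,
\ee
independently of $\Lambda$. Near zero momentum, this is the general symmetric polynomial of degree one.

We choose the coefficients in Eq.~\eqref{ope} in the order (i), so that
\be \label{fine}
\di^jE^{(n)}_\ell\lesssim\frac{\Lambda^{2-j}}{k^2} \qquad (j\le2,\ |\vp_a|\le M\Lambda) \; .
\ee
Suppose this holds for all earlier vertices, and that the earlier coefficients obey $c\lesssim1$ and $\vec c\lesssim1/k$. By (ii) and (iii), the $j$-th derivative of the right side of Eq.~\eqref{flow} for $E$ is $\lesssim\Lambda^{2-j}/k^2$.

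For $j=0,1$ at zero momentum, this is integrable in $\ln\Lambda$ down to $\Lambda=0$. These Taylor coefficients therefore have limits, which are $\lesssim k^{-j}$. We cancel the limits using Eq.~\eqref{shift}, with $c\lesssim1$ and $\vec c\lesssim1/k$. Integrating {\em up} from $\Lambda=0$ then gives Eq.~\eqref{fine} at zero momentum for $j=0,1$.

For $j=2$ and any $|\vp_a|\le M\Lambda$, we integrate {\em down} from $k$. The initial value and the integrand are both $\lesssim1/k^2$, and the integral adds one logarithm. Taylor's theorem along the segment from zero momentum extends the $j=0,1$ bounds to all $|\vp_a|\le M\Lambda$.

This closes the induction. Letting $\Lambda\to0$ in Eq.~\eqref{fine} gives $\langle E\rangle_{\lambda,\vb}=0$.

\subsection{Removing the regulator at fixed soft momenta}

Let $|\vq_a|\le q$, and let every nonempty partial sum of the $\vq_a$ have modulus at least $\kappa q$, with $\kappa>0$ fixed. We claim that for all $\Lambda\le q$,
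\be \label{last}
E^{(r+n)}_\ell(-\vq_1,\dots,-\vq_r,\vp_1,\dots,\vp_n)\lesssim\frac{q^2}{k^2}
\ee
whenever $|\vp_a|\le M\Lambda$.

Set $\Lambda_1=\kappa q/(nM+3)$. For $\Lambda_1\le\Lambda\le q$ the claim is Eq.~\eqref{fine} with a larger $M$. For $\Lambda<\Lambda_1$, any subset $S$ containing one of the $\vq_a$ has $p_S>2\Lambda$ and drops out of the tree term. The remaining terms contain $V$ only at momenta of order $\Lambda$, together with earlier vertices of the form \eqref{last}. Integrating down from $\Lambda_1$ proves the claim by induction.

Finally take $n=0$. For $\Lambda<\Lambda_1$ only the loop term survives, and it is $\lesssim\min(1,(\Lambda L)^\alpha)\,q^2/k^2$. Its integral converges at $\Lambda=0$, and leaves only logarithms of $k/q$ and $kL$. Eq.~\eqref{corr} now gives the bound in Eq.~\eqref{rem}.

With several fields the vertices carry indices, and nothing else changes. If only the $j=0$ coefficients are cancelled, the same steps give $\di^jE\lesssim\Lambda^{1-j}/k$ for $j\le1$, and a remainder $\lesssim q/k$. This is the case used in sec.~\ref{sec:tensors}.

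\section{Regularity from a single scale}\label{app:R}

Absorb the amplitude of the spectrum into $\hbar$, and let
\be
C^{-1}(p)=p^2(p+\mu) \; , \qquad \mu=1/L\le k \; .
\ee
This spectrum arises if a scale-invariant distribution is multiplied by the invariant factor \eqref{EH}, which then acts as a symmetry-preserving infrared cutoff. Eq.~\eqref{IR} holds with $\alpha=1$.

Assume that the vertices at $\Lambda=k$ obey $\di^jV\lesssim k^{3-j}$ for $j\le3$. The third derivatives need only be bounded, so terms like $|\vp\,|^3$ are allowed. For example, the non-analytic terms in the cubic vertex of \cite{Maldacena} begin at this order. Assume also the GHN dilation identity at zero momentum, and that the coefficient of $p^2$ in the exact $1/P$ is of order $\mu$. The last condition says that loops do not move the turnover of the spectrum parametrically. We show that then
\be \label{Vbound}
\di^jV^{(n)}_{\Lambda,\ell}\lesssim\Lambda^{2-j}(\Lambda+\mu) \qquad (j\le3,\ |\vp_a|\le M\Lambda) \; ,
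\ee
which implies Eq.~\eqref{R}.

The flow of $V$ is Eq.~\eqref{flow} with $A\to V$ and a factor $\frac12$ in the tree term. The ordering (i) still applies. If Eq.~\eqref{Vbound} holds for earlier vertices, the $j$-th derivative of the tree term is $\lesssim\Lambda^{2-j}(\Lambda+\mu)$. That of the loop term is $\lesssim\Lambda^{3-j}$, because $\int_\vp\dot C\lesssim\Lambda/(\Lambda+\mu)$. For $j=3$, integrating down from $k$ gives Eq.~\eqref{Vbound}.

For $j\le2$ at zero momentum, only the loop term contributes. These Taylor coefficients thus converge as $\Lambda\to0$, and they differ from their limits by $\lesssim\Lambda^{3-j}$. Reducible diagrams vanish near zero momentum, so the limits, together with the term $\frac12\mu(\nabla\zeta)^2$, are the Taylor coefficients of $-\Gamma$ through two derivatives.

The dilation identity of GHN,
\be
\Gamma^{(n+1)}(0,\vp_1,\dots,\vp_n)=\Big(3-\sum_a\vp_a\cdot\nabla_a\Big)\Gamma^{(n)} \; ,
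\ee
together with isotropy, forces this part of $-\Gamma$ to take the form
\be
\int d^3x\,\big[\rho\,e^{3\zeta}+\sfrac12\mu'e^{\zeta}(\nabla\zeta)^2\big] \; .
\ee
Since $\zeta=0$ is a stationary point of $\Gamma$, we have $\rho=0$. By assumption $\mu'\lesssim\mu$. The limits therefore vanish for $j\le1$ and are $\lesssim\mu$ for $j=2$. Taylor's theorem, with the $j=3$ bound, gives Eq.~\eqref{Vbound} and closes the induction.

\end{document}
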